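\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}

\begin{document}
\title{A first moment approach to small ball inequalities for sums and differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For independent, identically distributed random elements $X$ and $Y$ of an abelian topological group, Li and Madiman bounded the probability that $X+Y$ lies in a given set by a packing number times the probability that $X-Y$ lies in a symmetric neighborhood of the identity. We prove their theorem, with the same constant and in the same generality, by summing a geometric series and applying the inequality $t+1/t\geq 2$. The proof works directly with the given distribution, and needs no discretization, induction or large-sample limit. It also yields their companion inequalities, with a weaker hypothesis in non-abelian groups and a better constant in vector spaces.
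\end{abstract}

\section{Introduction}

The sum of two independent and identically distributed (i.i.d.) random variables cannot be much more concentrated than their difference. To make this precise, let $G$ be an abelian topological group, and let $F$ and $K$ be Borel sets, where $K=-K$ is a neighborhood of $0$. Call a set {\it $K$-separated} if no two of its distinct elements have their difference in $K$, and define the packing number
$$
N(F,K)=\sup\{|S|: S\subseteq F \text{ is $K$-separated}\}.
$$
The main theorem of Li and Madiman \cite[Theorem 3.1]{LM} states that
\begin{align}\label{eq:main}
\mP(X+Y\in F)\leq N(F,K)\cdot\mP(X-Y\in K)
\end{align}
whenever $X$ and $Y$ are i.i.d.\ in $G$. The purpose of this note is to give a simpler proof of \eqref{eq:main}. We begin with the lines of work on which the theorem and the new proof rest.

\medskip
\noindent{\bf Counting close pairs.}
Alon and Yuster \cite{AY95} proved that i.i.d.\ real random variables satisfy
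\begin{align}\label{eq:ay}
\mP(|X-Y|\leq b)<(2\lceil b/a\rceil-1)\cdot\mP(|X-Y|\leq a),\qquad 0<a<b.
\end{align}
The proof of \eqref{eq:main} in \cite{LM}, which is the simplest earlier one we know, extends their method and has three stages. First, the probabilities are replaced by counts of pairs in a finite multiset, padded by linear correction terms. Second, the counts are compared by induction, deleting a point with the most crowded neighborhood and bounding the loss by a covering argument. Third, following Katona \cite{Kat69}, the result is averaged over a sample whose size tends to infinity. The more recent treatment of the case $b=2a$ of \eqref{eq:ay} by Bellec and Fritz \cite{BF24} uses the same kind of induction.

\medskip
\noindent{\bf Symmetrization.}
Siegmund-Schultze and von Weizs\"acker \cite{SW07} showed that $\mP(|X+Y|\leq 1)<2\,\mP(|X-Y|\leq 1)$ on the real line. Dong, Li and Li \cite{DLL15} extended their approach to separable Banach spaces, with covering numbers as constants. Both papers use a positivity criterion for quadratic forms in a measure. That criterion is proved by minimizing over a finite simplex and then, again, passing to a large-sample limit.

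\medskip
\noindent{\bf Independent sets.}
Caro \cite{Car79} and Wei \cite{Wei81} showed that a finite graph has an independent set of size at least $\sum_v 1/(1+\deg v)$. A well-known proof orders the vertices at random and keeps those that precede all their neighbors; see \cite{AS16}, and \cite{BHR18} for a weighted variant. Lemma~\ref{lem:cw} below is this bound for a probability measure, and its proof is an adaptation of that argument. For finite spaces the lemma appears in work of Mannor and Shamir \cite{MS11}. For metric balls of a fixed radius, it corresponds to Aldaz's $L^1$ bound for averaging operators \cite{Ald18}.

\medskip
Our observation is that \eqref{eq:main} is only one step away from the Caro--Wei bound. Put $p(x)=\mP(Y\in x+K)$. The mean of $p$ is $\mP(X-Y\in K)$, while the integral of $1/p$ over any translate of $F$ is at most $N(F,K)$. These facts combine once the factor $p(X)/p(Y)$ is inserted into $\mP(X+Y\in F)$, and by symmetry this insertion cannot decrease the expectation. Inserting a ratio of weights is the classical device of Schur's test \cite{Sch11}. Thus both ingredients are old, but we have not seen them used to prove \eqref{eq:main} or \eqref{eq:ay}. Together they replace all three stages described above.

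The complete proof of \eqref{eq:main} consists of Lemma~\ref{lem:cw} and Theorem~\ref{thm:main}, and uses no outside result other than Tonelli's theorem. The rest of Section~\ref{sec:ab} derives the companion inequalities of \cite{LM} in abelian groups. Sections~\ref{sec:nab} and \ref{sec:tvs} treat non-abelian groups and vector spaces, and Section~\ref{sec:tight} examines tightness.

\section{A first moment perspective on packing numbers}
\label{sec:first}

Let $(\Omega,\mu)$ be a probability space, and let $\sim$ be a reflexive, symmetric relation on $\Omega$ that is measurable as a subset of $\Omega\times\Omega$. For $A\subseteq\Omega$, let $\alpha(A)$ be the supremum of the sizes of subsets of $A$ in which no two distinct points are related. We set
$$
p(x)=\mu\{y: y\sim x\},
$$
and use the convention $1/0=\infty$.

\begin{lem}\label{lem:cw}
Every measurable set $A\subseteq\Omega$ satisfies
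$$
\int_A\frac{d\mu}{p}\leq\alpha(A).
$$
\end{lem}

\begin{proof}
Let $Y_0,Y_1,\ldots$ be independent with law $\mu$. Keep the index $n$ if $Y_n\in A$ and $Y_n$ is related to none of $Y_0,\ldots,Y_{n-1}$. The points with kept indices are pairwise unrelated, and in particular distinct, so at most $\alpha(A)$ indices are kept. Conditioning on $Y_n$ shows that $n$ is kept with probability $\int_A(1-p)^n\,d\mu$. Hence
\[
\alpha(A)\geq\sum_{n=0}^\infty\int_A(1-p)^n\,d\mu=\int_A\frac{d\mu}{p}.\qedhere
\]
\end{proof}

\section{Inequalities in abelian groups}
\label{sec:ab}

Throughout this section, $F$ and $K$ are Borel subsets of an abelian topological group $G$, with $K=-K$ and $0\in K$. We do not need $0$ to be an interior point. We write $x\sim y$ if $x-y\in K$, so that $\alpha(A)=N(A,K)$. This number is unchanged when $A$ is translated or replaced by $-A$.

As in \cite{LM}, a bound with an infinite constant is regarded as trivially true, and events such as $\{X+Y\in F\}$ and $\{X-Y\in K\}$ are understood to be jointly measurable in $(X,Y)$; see also Remark~\ref{rmk:count}. We write $\mE[Z;\calE]$ for the integral of $Z$ over an event $\calE$.

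\begin{thm}[Li and Madiman \cite{LM}]\label{thm:main}
If $X$ and $Y$ are i.i.d.\ in $G$, then
$$
\mP(X+Y\in F)\leq N(F,K)\cdot\mP(X-Y\in K).
$$
\end{thm}

\begin{proof}
Assume that $N(F,K)<\infty$. Let $\mu$ be the common law, so that $p(x)=\mu(x+K)$. By Lemma~\ref{lem:cw},
$$
\int_{F-x}\frac{\mu(dy)}{p(y)}\leq N(F,K)\qquad\text{for every }x\in G.
$$
In particular $p(Y)>0$ almost surely on the event $\{X+Y\in F\}$, and by symmetry the same holds for $p(X)$. Using $t+1/t\geq2$, and then exchanging $X$ and $Y$ in the second fraction, we obtain
\begin{align*}
\mP(X+Y\in F)
&\leq\frac12\,\mE\left[\frac{p(X)}{p(Y)}+\frac{p(Y)}{p(X)};\ X+Y\in F\right]\\
&=\int_G p(x)\left(\int_{F-x}\frac{\mu(dy)}{p(y)}\right)\mu(dx)\\
&\leq N(F,K)\int_G p\,d\mu=N(F,K)\cdot\mP(X-Y\in K).\qedhere
\end{align*}
\end{proof}

\begin{rmk}\label{rmk:count}
For the empirical distribution of points $x_1,\ldots,x_m$, no question of measurability arises, and the theorem reads
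$$
|\{(i,j): x_i+x_j\in F\}|\leq N(F,K)\cdot|\{(i,j): x_i-x_j\in K\}|,
$$
where the pairs with $i=j$ are included. So the counting estimate \cite[Lemma 3.1]{LM} is now a consequence of the theorem. This also shows that the measurability convention loses nothing: under any reading of $X\pm Y$ for which the averaging in \cite[Proposition 2.1]{LM} makes sense, the displayed inequality can be averaged in the same way.
\end{rmk}

For events that are not symmetric in $X$ and $Y$, we estimate the two fractions separately. This does not even require $X$ and $Y$ to have the same law. For later use, we state the outcome in the setting of Section~\ref{sec:first}.

\begin{prop}\label{prop:general}
Let $R\subseteq\Omega\times\Omega$ be measurable, and suppose that its sections satisfy
$$
\sup_x\alpha(\{y:(x,y)\in R\})\leq N_1,\qquad \sup_y\alpha(\{x:(x,y)\in R\})\leq N_2.
$$
Let $X$ and $Y$ be independent in $\Omega$, with independent copies $X'$ and $Y'$. Then
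$$
\mP((X,Y)\in R)^2\leq N_1N_2\cdot\mP(X\sim X')\,\mP(Y\sim Y').
$$
In particular, $\mP((X,Y)\in R)\leq\sqrt{N_1N_2}\cdot\mP(X\sim Y)$ when $X$ and $Y$ are i.i.d.
\end{prop}

\begin{proof}
Assume that $N_1,N_2<\infty$. Put $p(x)=\mP(X\sim x)$, $q(y)=\mP(Y\sim y)$ and $\calE=\{(X,Y)\in R\}$. Lemma~\ref{lem:cw}, applied to each of the two laws, gives
$$
\mE\left[\frac1{q(Y)};\ (x,Y)\in R\right]\leq N_1,\qquad
\mE\left[\frac1{p(X)};\ (X,y)\in R\right]\leq N_2
$$
for all $x$ and $y$. Thus $p(X)$ and $q(Y)$ are almost surely positive on $\calE$, and by the Cauchy--Schwarz inequality,
\[
\mP(\calE)^2\leq\mE\left[\frac{p(X)}{q(Y)};\calE\right]\mE\left[\frac{q(Y)}{p(X)};\calE\right]
\leq N_1\,\mE p(X)\cdot N_2\,\mE q(Y).\qedhere
\]
\end{proof}

Theorems 3.2 and 3.4 of \cite{LM} follow at once.

\begin{coro}\label{cor:diff}
If $X$ and $Y$ are i.i.d.\ in $G$, then
\begin{align*}
\mP(X-Y\in F)&\leq(1+N(F\setminus K,K))\cdot\mP(X-Y\in K),\\
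\mP(X\in F)^2&\leq N(F,K)\cdot\mP(X-Y\in K).
\end{align*}
\end{coro}

\begin{proof}
Let $D=F\setminus K$. The sections of $R=\{(x,y):x-y\in D\}$ are $x-D$ and $y+D$, so Proposition~\ref{prop:general} gives $\mP(X-Y\in D)\leq N(D,K)\cdot\mP(X-Y\in K)$. Adding $\mP(X-Y\in K)$ to both sides yields the first bound. For the second, take $R=F\times F$.
\end{proof}

\begin{rmk}
The choice $R=\{(x,y):x+y\in F\}$ extends \eqref{eq:main} to independent $X$ and $Y$ with different laws:
$$
\mP(X+Y\in F)\leq N(F,K)\sqrt{\mP(X-X'\in K)\,\mP(Y-Y'\in K)}.
$$
In $\mR^d$, an estimate of Mattner for two measures was already known to give some finite symmetrization constant; see the discussion in \cite[Section 3]{SW07}.
\end{rmk}

\section{Inequalities in non-abelian groups}
\label{sec:nab}

Now let $G$ be any topological group, and let $K=K^{-1}$ be a Borel set containing the identity. We write $x\sim y$ if $xy^{-1}\in K$, and set $N(A,K)=\alpha(A)$. Theorems 4.1 and 4.2 of \cite{LM} give the following bounds when $K$ is an open normal subgroup. Here $K$ need not be a subgroup.

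\begin{thm}
Assume that $gKg^{-1}=K$ for all $g\in G$. If $F$ is a Borel set and $X,Y$ are i.i.d.\ in $G$, then
\begin{align*}
\mP(XY\in F)&\leq N(F,K)\cdot\mP(XY^{-1}\in K),\\
\mP(XY^{-1}\in F)&\leq(1+N(F\setminus K,K))\cdot\mP(XY^{-1}\in K).
\end{align*}
\end{thm}

\begin{proof}
The identities
$$
(xg)(yg)^{-1}=xy^{-1},\quad (gx)(gy)^{-1}=g(xy^{-1})g^{-1},\quad x^{-1}y=x^{-1}(xy^{-1})^{-1}x
$$
show that translations on either side and inversion preserve $\sim$, and hence $\alpha$. The first bound is Proposition~\ref{prop:general} for $\{xy\in F\}$, whose sections are $x^{-1}F$ and $Fy^{-1}$. For the second, put $D=F\setminus K$ and apply the proposition to $\{xy^{-1}\in D\}$, whose sections are $D^{-1}x$ and $Dy$. Then add $\mP(XY^{-1}\in K)$ to both sides.
\end{proof}

\section{Inequalities in vector spaces}
\label{sec:tvs}

Let $F$ and $K$ be Borel subsets of a topological vector space $V$, with $K=-K$ and $0\in K$. Theorem 5.1 of \cite{LM} bounds $\mP(aX+bY\in F)$ using the arithmetic mean of two packing numbers. We obtain their geometric mean.

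\begin{thm}
If $a,b$ are non-zero scalars and $X,Y$ are i.i.d.\ in $V$, then
$$
\mP(aX+bY\in F)\leq\sqrt{N(a^{-1}F,K)\,N(b^{-1}F,K)}\cdot\mP(X-Y\in K).
$$
\end{thm}

\begin{proof}
The sections of $\{(x,y):ax+by\in F\}$ are translates of $b^{-1}F$ when $x$ is fixed, and of $a^{-1}F$ when $y$ is fixed. Apply Proposition~\ref{prop:general}.
\end{proof}

\section{Remarks on tightness}
\label{sec:tight}

The examples in \cite{AY95,DLL15} show that, for symmetric intervals in $\mR$, the constants in Theorem~\ref{thm:main} and in the first bound of Corollary~\ref{cor:diff} cannot be lowered. Since our argument takes no large-sample limit, it can also be used to rule out equality. We illustrate this by recovering the strict inequality \eqref{eq:ay}.

\begin{thm}[Alon and Yuster \cite{AY95}]
If $0<a<b$ and $X,Y$ are i.i.d.\ in $\mR$, then \eqref{eq:ay} holds.
\end{thm}

\begin{proof}
Take $K=[-a,a]$, $D=(a,b]$ and $n=\lceil b/a\rceil-1\geq1$. The largest of $k$ points forming a $K$-separated subset of $D$ exceeds $ka$, so $N(D,K)\leq n$. Let $\calE=\{Y-X\in D\}$, and let $\mu$ and $p$ be as in Theorem~\ref{thm:main}. Since $\mP(|X-Y|\leq b)=\mE p(X)+2\mP(\calE)$, it suffices to exclude equality throughout the chain
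$$
2\mP(\calE)\leq\mE\left[\frac{p(X)}{p(Y)};\calE\right]+\mE\left[\frac{p(Y)}{p(X)};\calE\right]\leq 2n\,\mE p(X),
$$
which follows from Lemma~\ref{lem:cw} as before.

Suppose that equality holds. The first step forces $p(X)=p(Y)$ almost surely on $\calE$. The second forces $\int_{x+D}d\mu/p=n$, and hence $\mu(x+D)>0$, for $\mu$-almost every $x$ with $p(x)>0$. Some interval of length $a$ has measure $\epsilon>0$, and it is contained in $B=\{p\geq\epsilon\}$. Thus $\mu(B)>0$, and
$$
\mu(B\cap(x+a,x+b])>0\qquad\text{for $\mu$-almost every }x\in B.
$$
But $p$ vanishes at infinity, so $B$ is bounded and the support of $\mu|_B$ has a largest point $M$. The displayed property fails on $B\cap(M-a,M]$, which has positive measure. This is a contradiction.
\end{proof}

\begin{rmk}
The appearance of a bound for independent sets in our proof is natural, because \eqref{eq:main} itself contains one. Let $H$ be a graph on $\{1,\ldots,n\}$ with $m$ edges and independence number $\alpha(H)$. Let $X$ and $Y$ be independent and uniform on the standard basis of $\mZ^n$, and put
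$$
F=\{e_i+e_j:1\leq i,j\leq n\},\qquad K=\mZ^n\setminus\{e_i-e_j: i\neq j\text{ non-adjacent}\}.
$$
Any two elements of a $K$-separated subset of $F$ share a summand. Such a subset therefore has the form $\{e_k+e_i:i\in I\}$ or $\{e_i+e_j,e_j+e_k,e_i+e_k\}$, where $I$, respectively $\{i,j,k\}$, is independent in $H$. Hence $N(F,K)=\alpha(H)$, and \eqref{eq:main} becomes Tur\'an's bound $\alpha(H)\geq n^2/(n+2m)$. So every proof of \eqref{eq:main} proves that bound, and the one given here adds a single symmetrization to its usual probabilistic proof.
\end{rmk}

\end{document}
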